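\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,theorem}
\usepackage[margin=24mm]{geometry}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\theorembodyfont{\rmfamily}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\def\cE{{\cal E}} \def\cF{{\cal F}} \def\cH{{\cal H}}
\def\cM{{\cal M}} \def\cR{{\cal R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\st}{{\mathsf t}}
\newcommand{\id}{{\rm id}}
\newcommand{\op}{{\rm op}}
\newcommand{\half}{\tfrac12}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\no}[1]{\mathopen{:}\,#1\,\mathclose{:}}
\newcommand{\proof}{\noindent\textbf{Proof:} }
\newcommand{\finproof}{\hfill\rule{5pt}{5pt}\medskip}

\begin{document}

\begin{center}
{\Large\textsf{The Universal $R$-matrix of $DY(osp(1|2))$\\[3mm]
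from a Telescoping Product}}

\vspace{6mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute the universal $R$-matrix of the quantum double of the super
Yangian $Y(osp(1|2))$ directly from the RTT relations. The proof rests on
one telescoping identity and needs neither Poincar\'e--Birkhoff--Witt
bases nor dual bases. It gives the factorised formula of Arnaudon,
Cramp\'e, Frappat and Ragoucy with a correction, which we show to be
necessary: the linear factor attached to each odd root must be replaced by
an algebraic function, which departs from it at third order.
\end{abstract}

\section{Introduction}

The quantum double of a Hopf algebra $Y$ has a universal $R$-matrix
$\cR=\sum x_i\otimes x^i$, where $\{x_i\}$ and $\{x^i\}$ are dual bases of
$Y$ and $Y^*$ \cite{Dri}. For the Yangian of $sl(2)$, Khoroshkin and
Tolstoy wrote this element as an ordered product of exponentials \cite{KT}.
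In higher rank, the double and the Gauss decomposition of $\cR$ were
established in \cite{Wen}, while the product formula proposed in \cite{KT}
was disproved in \cite{AGW}. The case of $Y=Y(osp(1|2))$ was treated by
Arnaudon, Cramp\'e, Frappat and Ragoucy \cite{ACFR}, whose main theorem is
an explicit factorisation $\cR=\cR_E\cR_H\cR_F$. Their route goes through
Drinfel'd presentations of $Y$ and of its double, the coproduct of the
currents, Poincar\'e--Birkhoff--Witt (PBW) bases of both halves, and the
pairing of all ordered monomials. The presentation of $Y$ has been
revisited in \cite{MR,FT}, but we know of no other derivation of $\cR$.

The purpose of this paper is to obtain the factorisation by a shorter
route. We must first point out that the formula printed in \cite{ACFR} is
not correct as it stands. Apart from a sign, each of its factors $1+s$,
where $s=e_i\otimes f_{-i-1}$ or $s=-f_i\otimes e_{-i-1}$, has to be
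replaced by
\begin{equation}\label{phi}
\varphi(s)=(1+4s^2)^{-1/8}\Big(2s+\sqrt{1+4s^2}\Big)^{1/2}
=1+s-s^3+\tfrac14s^4+\cdots
\end{equation}
The exponentials, the root vectors, the ordering and the Cartan factor are
unchanged. We prove the corrected formula in the double itself
(theorem~\ref{main}), and give a short counterexample to the uncorrected
one (proposition~\ref{counter}). The difference cannot be seen in the
three-dimensional representation, where $s^3=0$.

The idea is to read $\cR$ as the identity map of $Y$, and to check that
the proposed product is this map. Let $t_1$ be the Cartan element which
raises the modes, $[t_1,e_m]=e_{m+1}$. Commuting $t_1\otimes1+1\otimes t_1$
through the $i$-th factor of $\cR_E$ produces two terms, and these cancel
between neighbouring factors. The one term which survives says that the map
$\cR_E$ is compatible with left multiplication by $t_1$ and by $e_0$. This
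forces it to fix every product of the $e_m$. No basis has to be
constructed, and only three relations among the $e_m$ are used.

The equation obtained by telescoping is the analogue, in the double, of the
intertwining equation by which Gautam, Toledano Laredo and Wendlandt
characterise the triangular part of Drinfel'd's $R$-matrix for a simple Lie
algebra \cite{GTLW}. Cartan elements which shift the modes go back to
Levendorskii \cite{Lev}. The matrices $L^\pm$ are those of \cite{FRT}, and
the treatment of $\cR_H$ and the final assembly of the three factors follow
the ideas of \cite{KT}. The relations among positive modes in
section~\ref{sec:Dr} are known \cite{ACFR,MR}; we derive the few that we
need. We take for granted only the properties of the rational $R$-matrix,
the RTT Hopf structure, and the general construction of the double. The
presentation theorems of \cite{ACFR} are neither used nor reproved.

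\section{The RTT presentation of $Y(osp(1|2))$}

Let $V=\CC^3$ be graded by $[1]=[3]=0$, $[2]=1$. All tensor products are
graded, and $[\;,\;\}$ is the graded commutator. A matrix with entries
$A_{ij}$ of parity $[i]+[j]$ is identified with
$\sum(-1)^{[i][j]+[j]}E_{ij}\otimes A_{ij}$, so that matrices multiply as
usual. The super transposition is
$E_{ij}^\st=(-1)^{[i][j]+[i]}\theta_i\theta_jE_{4-j,4-i}$ with
$\theta=(1,1,-1)$, that is
\begin{equation}\label{transp}
A^\st=\begin{pmatrix}A_{33}&-A_{23}&-A_{13}\\
A_{32}&A_{22}&-A_{12}\\-A_{31}&A_{21}&A_{11}\end{pmatrix}.
\end{equation}
We put $P=\sum(-1)^{[j]}E_{ij}\otimes E_{ji}$, $Q=(\st\otimes\id)P$,
$\kappa=\frac32$ and
\[
R(u)=1-\frac Pu+\frac Q{u-\kappa}.
\]
This matrix satisfies \cite{AACFR}
\begin{gather*}
R_{12}(u)R_{13}(u+v)R_{23}(v)=R_{23}(v)R_{13}(u+v)R_{12}(u),\\
R_{21}(u)=R_{12}(u),\qquad R(u)R(-u)=1-u^{-2},\qquad
(\st\otimes\id)R(u+\kappa)=R(-u).
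\end{gather*}

\begin{definition}
The super Yangian $Y=Y(osp(1|2))$ \cite{AACFR} is the Hopf superalgebra
generated by the entries of the coefficients of
$L(u)=1+\sum_{n\ge1}L^{(n)}u^{-n}$, with
\begin{gather}
R_{12}(u-v)L_1(u)L_2(v)=L_2(v)L_1(u)R_{12}(u-v),\label{RLL}\\
L^\st(u+\kappa)L(u)=1,\label{C}\\
\Delta L_{ij}(u)=\textstyle\sum_lL_{il}(u)\otimes L_{lj}(u),\qquad
S(L(u))=L(u)^{-1},\qquad\varepsilon(L(u))=1.\nonumber
\end{gather}
\end{definition}
Our $L(u)$ is the $L(-u)$ of \cite{ACFR}; this removes the sign of $u$
from the definition of the Drinfel'd generators.

Let $\rho(u)\in1+u^{-1}\CC[[u^{-1}]]$ be the solution of
$\rho(u)\rho(u+\kappa)(1-u^{-2})=1$. By the properties of $R$, the
assignment $L(v)\mapsto\rho(v-u)R(v-u)$, expanded in $v^{-1}$, is a
representation $\pi_u$ of $Y$ on $V$, polynomial in $u$.

The elements $e_0=L^{(1)}_{23}$ and $f_0=L^{(1)}_{32}$ are primitive, with
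$\pi_u(e_0)=-E_{21}-E_{32}$ and $\pi_u(f_0)=E_{12}-E_{23}$. The coefficient
of $u^{-1}$ in (\ref{RLL}) is $[L_1^{(1)},L_2(v)]=[P-Q,L_2(v)]$. In
particular
\begin{equation}\label{cov}
[e_0,L_{ij}\}=(-1)^{[i]}(L_{i-1,j}-L_{i,j+1}),\qquad
[f_0,L_{ij}\}=-L_{i+1,j}-(-1)^{[i]+[j]}L_{i,j-1},
\end{equation}
where entries with an index $0$ or $4$ are zero.

\section{The double $DY(osp(1|2))$}

Let $Y^*$ be the dual of $Y$, with the product
$\pair{\phi\psi}a=\pair{\phi\otimes\psi}{\Delta a}$ and the topology of
pointwise convergence. The monomials in the $L^{(n)}_{ij}$ of total degree
$\sum n\le d$ span a finite-dimensional subcoalgebra $Y_{\le d}$, and
$\Delta Y_{\le d}\subset\sum_jY_{\le j}\otimes Y_{\le d-j}$. So, if
$\pair\phi1=0$, then $\phi^{d+1}$ vanishes on $Y_{\le d}$, and every power
series in $\phi$ converges.

We identify $Y\widehat\otimes Y^*$ with the linear maps $Y\to Y$ by
$(a\otimes\phi)(y)=a\pair\phi y$. The product becomes the convolution of
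maps, and the canonical element $\cR=\sum x_i\otimes x^i$ becomes the
identity map.

\begin{definition}
The quantum double \cite{Dri} is the superalgebra $DY=Y\otimes Y^*$,
containing $Y$ and $Y^*$ as subalgebras, whose cross relations are
\begin{equation}\label{cross}
\Delta^\op(a)\,\cR=\cR\,\Delta(a),\qquad a\in Y.
\end{equation}
Its universal $R$-matrix is $\cR$.
\end{definition}
Up to the signs of the grading, (\ref{cross}) is the usual rule
$\phi\,a=\sum a_{(2)}\,\phi(a_{(3)}\,\cdot\,S^{-1}a_{(1)})$. Multiplication
is therefore continuous on each $Y_{\le d}\otimes Y^*$. For a primitive
$x\in Y$, the rule says that $[x,\phi\}$ lies in $Y^*$, with
\begin{equation}\label{coad}
\pair{[x,\phi\}}a=-(-1)^{[x][\phi]}\pair\phi{[x,a\}}.
\end{equation}

We write $L^+=L$, and define the matrix $L^-(u)$ over $Y^*$ by
$\pair{L^-(u)}a=\pi_u(Sa)$. This is the pairing of \cite{ACFR}:
$\pair{L^-_1(u)}{L^+_2(v)}=(\rho R)_{21}(v-u)^{-1}$. On each element of $Y$
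the matrix $L^-(u)$ is polynomial in $u$. Hence its coefficients tend to
zero, and power series in $\partial=d/du$, such as the shift
$T=e^\partial$, act on it as they do on $L^+(u)$.

\begin{proposition}\label{double}
$(i)$ Relation (\ref{RLL}) holds for $L_1^\epsilon(u)$,
$L_2^{\epsilon'}(v)$ with any signs $\epsilon,\epsilon'$.\\
$(ii)$ There is an involution $\omega$ of $DY$ with
$\omega(ab)=\omega(b)\omega(a)$ and
$\omega L^\pm_{ij}=\eta_i\eta_jL^\pm_{ji}$, where $\eta=(-1,1,1)$. Its
extension $\omega(a\otimes b)=(-1)^{[a][b]}\omega a\otimes\omega b$ reverses
products, and satisfies $\omega\cR=\cR$ and
$\omega\Delta=\Delta^\op\omega$ on $Y$.
\end{proposition}
\proof $(i)$ Put $M(u)=L^-(u)^{-1}=(\pi_u\otimes\id)\cR$. Applying
$\pi_v\otimes\id$ to (\ref{cross}) with $a=L_1^+(u)$ gives
\[
L_1^+(u)R_{12}(u-v)M_2(v)=M_2(v)R_{12}(u-v)L_1^+(u).
\]
This is the case $(+,-)$, and unitarity turns it into $(-,+)$. The case
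$(-,-)$ says that $R_{12}(u-v)$ intertwines the representations
$M_2(v)M_1(u)$ and $M_1(u)M_2(v)$ of $Y$. On the generators of $Y$ this is
the Yang--Baxter equation.

$(ii)$ Set $\omega E_{ij}=\eta_i\eta_jE_{ji}$. This map commutes with $\st$
and fixes $P$, so it fixes $R$. The formula for $L^+$ reads
$\omega L^+=L^+$, which is thus compatible with (\ref{RLL}) and (\ref{C}).
On generators one sees that $\omega\Delta=\Delta^\op\omega$ and
$\pi_u\omega=\omega\pi_u$. Define $\omega$ on $Y^*$ by $\omega\cR=\cR$. By
the first equality it reverses products and preserves (\ref{cross}). By the
second, $\omega M=M$.
\finproof

\section{The Drinfel'd generators}\label{sec:Dr}

\subsection{Commutation relations}

\begin{definition}
Let $k^\pm(u)=L^\pm_{33}(u)$ and
\[
e^\pm=(k^\pm)^{-1}L^\pm_{23},\qquad f^\pm=L^\pm_{32}(k^\pm)^{-1},\qquad
h^\pm=1+\{e^\pm,f_0\},\qquad t^\pm=\frac{\partial}{1-T}\ln k^\pm .
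\]
The modes are given by $e^+(u)=\sum_{m\ge0}e_mu^{-m-1}$ and
$e^-(u)=-\sum_{m<0}e_mu^{-m-1}$, and likewise for $f^\pm$, $h^\pm-1$ and
$t^\pm$. We also put $K_\pm=\ln h^\pm$ and
\[
E_{2m+1}=\{e_m,e_{m+1}\}-\tfrac14e_m^2,\qquad
F_{2m+1}=\{f_m,f_{m+1}\}-\tfrac14f_m^2\qquad(m\in\ZZ).
\]
\end{definition}
Except for the $t_m$, these are the generators of \cite{ACFR}. The
involution $\omega$ exchanges $e_m$ with $f_m$ and fixes $t_m$. From now on,
a series written without a sign has the sign $+$, unless otherwise stated.

\begin{proposition}\label{shift}
For all $l,m\in\ZZ$,
\[
[t_m,t_l]=0,\qquad[t_m,e_l]=e_{l+m},\qquad[t_m,f_l]=-f_{l+m}.
\]
Moreover $L_{23}(u)=e(u+1)k(u)$ and $L_{32}(u)=k(u)f(u+1)$.
\end{proposition}
\proof The entries of (\ref{RLL}) with indices $(i,3)$ and $(3,3)$, for
$i=2,3$, do not involve $Q$. They read
\[
(u-v)[L_{i3}(u),k(v)]=k(u)L_{i3}(v)-k(v)L_{i3}(u),
\]
where the series in $u$ and those in $v$ carry independent signs. For $i=3$
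we get $[k(u),k(v)]=0$, so the $t_m$ commute. For $i=2$ we then get
\[
k(v)^{-1}e(u)k(v)=e(u)+\frac{e(v)-e(u)}{u-v}.
\]
Write $e[g]=\sum g_me_m$ for $g=\sum g_mz^m\in\CC((z^{-1}))$. Then
$e^\pm(u)=e[1/(u-z)]$, expanded in $z/u$ for $+$ and in $u/z$ for $-$. The
last relation becomes
\[
k^\pm(v)^{-1}\,e[g]\,k^\pm(v)=e\Big[\Big(1+\frac1{v-z}\Big)g\Big]
\]
for both expansions of $g=1/(u-z)$, hence for all $g$. The choice
$g=1/(v+1-z)$ gives the formula for $L_{23}$. Now take the logarithm of
this conjugation, which converges in $v^{-1}$ for $+$ and in $z^{-1}$ for
$-$. Since $\ln(1+\frac1{v-z})=\frac{T-1}\partial\,\frac1{v-z}$, we find
$[t^\pm(v),e[g]]=e[g/(v-z)]$, that is $[t_m,e_l]=e_{l+m}$. Applying
$\omega$ gives the rest.
\finproof

\begin{proposition}\label{cartan}
One has $h(u)=k(u-\half)\,k(u)^{-1}k(u-1)^{-1}$. Consequently
$\{e_l,f_m\}=h_{l+m}$ for $l\ge0$ and $m\in\ZZ$, and
\begin{equation}\label{tK}
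t^+(u)=\frac{C(T^{1/2})\,\partial}{T^{3/2}-T^{-3/2}}\,K_+(u),\qquad
C(q)=q+1+q^{-1}.
\end{equation}
\end{proposition}
\proof By (\ref{cov}), $[f_0,k]=-L_{32}$ and $\{f_0,L_{23}\}=L_{22}-k$.
Applied to $e(u)=k^{-1}L_{23}$ and to $e(u+1)=L_{23}k^{-1}$, this gives
\[
k(u)h(u)=L_{22}+L_{32}k^{-1}L_{23},\qquad
h(u+1)k(u)=L_{22}-L_{23}k^{-1}L_{32}.
\]
The last expression is the middle diagonal entry in the Gauss decomposition
(upper, diagonal, lower) of $L(u)$. Its inverse is therefore
$N_{22}-N_{21}N_{11}^{-1}N_{12}$, where $N=L(u)^{-1}=L^\st(u+\kappa)$. By
(\ref{transp}) this is the first expression, taken at $u+\kappa$. Thus
\[
h(u+1)\,k(u)\,k(u+\tfrac32)\,h(u+\tfrac32)=1.
\]
This equation determines the $h_m$ recursively, and the stated series
solves it. Hence $[t_m,h_l]=0$ for $l\ge0$, which reads
$\{e_{l+m},f_0\}=\{e_l,f_m\}$. Finally,
$K_+=(T^{-1/2}-1-T^{-1})\ln k$ and
$(1-T)(T^{-1/2}-1-T^{-1})\,C(T^{1/2})=T^{3/2}-T^{-3/2}$.
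\finproof

\begin{proposition}\label{three}
For every $i\in\ZZ$, the elements $x=e_i$, $y=e_{i+1}$ and $w=\{x,y\}$
satisfy
\begin{equation}\label{rel}
[w,x]=2x^3,\qquad[y,w]=xw+x^3,\qquad
[t_1,w]=4y^2+\half x^2-\half[x,y].
\end{equation}
\end{proposition}
\proof Let first $i=0$. By (\ref{cov}), $[e_0^2,L_{23}(u)]=0$. Since
$L_{23}^{(2)}=e_1-t_0e_0$, we get $[w,x]=[y,x^2]=2x^3$.

Next, $[e_0,k]=L_{23}$ and $\{e_0,L_{23}\}=-L_{13}$ give
\[
k^{-1}L_{13}=-e(u)^2-\{e_0,e(u)\},\qquad
L_{13}k^{-1}=e(u+1)^2-\{e_0,e(u+1)\}.
\]
Multiply the $(1,3)$ entry of (\ref{C}) by $k(u+\kappa)^{-1}$ on the left
and by $k(u)^{-1}$ on the right, and replace $u$ by $u-1$. The result is
$e(u)^2+e(u)d+d^2+\{e_0,d\}=0$, where
\[
d=e(u+\half)-e(u)=-\half e_0u^{-2}+(\tfrac14e_0-e_1)u^{-3}
+(-\tfrac18e_0+\tfrac34e_1-\tfrac32e_2)u^{-4}+\cdots
\]
The coefficient of $u^{-4}$ is $\{e_0,e_2\}=2y^2+\half x^2-\half[x,y]$.
This is the third relation, as $[t_1,w]=2y^2+\{e_0,e_2\}$.

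Now commute $t_1$ with the first relation:
$[[t_1,w],x]+[w,y]=2wx+2x^2y$. Using $[y^2,x]=[y,w]$ and $[x,y]=2xy-w$, the
left side equals $3[y,w]-xw+2x^2y+x^3$. The second relation follows.

To pass to any $i$, consider the kernel of the linear map
$z_1^{m_1}\cdots z_n^{m_n}\mapsto e_{m_1}\cdots e_{m_n}$ on Laurent
polynomials. Commuting with $t_m$ shows that it is stable under
multiplication by $z_1^m+\cdots+z_n^m$ for all $m\in\ZZ$. By Newton's
formulas it is stable under $(z_1\cdots z_n)^{\pm1}$. So all the indices in
a relation of degree $n$ may be shifted at once.
\finproof

\subsection{Coproduct and negative modes}

Let $\cE$, $\cH$, $\cF$ be the unital subalgebras of $Y$ generated by the
$e_m$, the $t_m$ and the $f_m$ respectively, with $m\ge0$. The algebra
$\cH$ is also generated by the coefficients of $k(u)$, or of $h(u)$. A
subscript $\circ$ denotes the kernel of the counit. The eigenvalue of
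${\rm ad}\,t_0$ is called the weight, and $Y_n$ is the subspace of weight
$n$. By (\ref{coad}), a functional of weight $-n$ is supported on $Y_n$.

\begin{proposition}\label{tri}
$(i)$ $Y=\cE\cH\cF$. In particular $Y_n\subset\cE_\circ Y$ and
$Y_{-n}\subset Y\cF_\circ$ for $n>0$.\\
$(ii)$ For $e\in\cE$ and $f\in\cF$ one has
$\Delta e\in e\otimes1+Y\otimes\cE_\circ$ and
$\Delta f\in1\otimes f+\cF_\circ\otimes Y$. Moreover
\begin{equation}\label{Dt}
\Delta t_1=t_1\otimes1+1\otimes t_1-f_0\otimes e_0+4f_0^2\otimes e_0^2.
\end{equation}
$(iii)$ For $h\in\cH$ one has
$\Delta h\in\Delta_0h+\sum_{n>0}Y_{-n}\otimes Y_n$, where $\Delta_0$ is a
coproduct on $\cH$ for which all the $t_m$ are primitive.
\end{proposition}
\proof $(i)$ By (\ref{cov}), commutators with $e_0$ produce the third column
of $L$ from $k$, and commutators with $f_0$ then produce the other columns.
So $\cE$, $\cH$, $\cF$ generate $Y$. By propositions~\ref{shift} and
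\ref{cartan}, $\cE\cH\cF$ is stable under left multiplication by
$e_m,t_m,f_m$ for $m\ge0$.

$(ii)$, $(iii)$ We have
$\Delta k=k\otimes k+L_{32}\otimes L_{23}+L_{31}\otimes L_{13}$. This gives
$(iii)$, with $\Delta_0k=k\otimes k$. It also gives (\ref{Dt}), because
$t_1=-k^{(2)}+\half(k^{(1)})^2-\half k^{(1)}$, while
$L_{13}^{(1)}=-2e_0^2$ and $L_{31}^{(1)}=2f_0^2$ by (\ref{cov}). Now
$Y\otimes\cE$ contains $\Delta e_0$ and is stable under commutation with
$\Delta t_1$. Hence it contains $\Delta\cE$, and the counit gives the stated
form. For $\cF$ apply $\omega$.
\finproof

\begin{proposition}\label{vanish}
The functionals which vanish on $J=Y\cH_\circ+Y\cF_\circ$ form a closed
subalgebra of $Y^*$. It contains $f_m$ and $F_{2m+1}$ for all $m<0$.
\end{proposition}
\proof Since $L_{32}=k\,f(u+1)$ and $L_{31}=\{f_0,L_{32}\}$, the left ideal
$J$ is generated by the coefficients of the $L_{3j}(v)-\delta_{j3}$. Say
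that $\phi\in Y^*$ has type $\lambda(v)$ if
\[
\pair\phi{a\,L_{3j}(v)}=\delta_{j3}\,\lambda(v)\pair\phi a
\qquad(a\in Y,\ j=1,2,3).
\]
Type $1$ means that $\phi$ vanishes on $J$. If $\phi$ has type $\lambda$,
the coproduct of $L_{3j}$ gives, for any $\psi$,
\[
\pair{\phi\psi}{a\,L_{3j}(v)}=(-1)^{[\phi][j]}\lambda(v)\pair{\phi\psi_j}a,
\qquad\mbox{where }\ \pair{\psi_j}a=\pair\psi{a\,L_{3j}(v)}.
\]
Hence types multiply, and the inverse of an invertible $\phi$ has type
$\lambda^{-1}$.

The row $(3,3)$ of $R$, and so of $R^{-1}$, has only a diagonal entry. Thus
the third row of $\pi_u(SL_{3j}(v))$ is $(0,0,\delta_{j3}\lambda(v))$ for
some $\lambda$. Since $\pair{L^-(u)}{ab}=\pm\pi_u(Sb)\pi_u(Sa)$, all the
$L^-_{3l}(u)$ have this same type. Therefore $f^-=L^-_{32}(L^-_{33})^{-1}$
has type $1$. This settles every case except $\{f_{-1},f_0\}$, for which we
use (\ref{coad}) and $[f_0,J\}\subset J$.
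\finproof

\section{Universal $R$-matrix}

\subsection{The factorised formula}

For a series $\psi(u)$, let $(\psi)_i$ be the coefficient of $u^{-i-1}$.

\begin{theorem}\label{main}
The universal $R$-matrix of $DY(osp(1|2))$ is $\cR=\cR_E\cR_H\cR_F$, where
\begin{align}
\cR_E&=\prod_{i\ge0}^{\longrightarrow}\Big[\exp(e_i^2\otimes F_{-2i-1})\;
\varphi(e_i\otimes f_{-i-1})\;\exp(E_{2i+1}\otimes f_{-i-1}^2)\Big],
\label{RE}\\
\cR_H&=\exp\sum_{i\ge0}\Big(\frac{C(T^{1/2})\,\partial}{T^{3/2}-T^{-3/2}}\,
K_+\Big)_i\otimes(K_-)_{-i-1},\label{RH}\\
\cR_F&=\prod_{i\ge0}^{\longleftarrow}\Big[\exp(F_{2i+1}\otimes e_{-i-1}^2)\;
\varphi(-f_i\otimes e_{-i-1})\;\exp(f_i^2\otimes E_{-2i-1})\Big],\label{RF}
\end{align}
and $\varphi$ is the series (\ref{phi}).
\end{theorem}
All these expressions converge in $Y\widehat\otimes Y^*$. Indeed the second
tensor factors vanish on $1$, and lie in the ideal $Y_{\le d}^\perp$ once
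$i$ is large. Note that $\cR_F=\omega(\cR_E)$, and that the first tensor
factor in (\ref{RH}) is $t_i$, by (\ref{tK}).

The proof occupies the next two subsections. Let $r_i$ be the $i$-th
bracket in (\ref{RE}), and put
\[
\Theta=t_1\otimes1+1\otimes t_1,\qquad
\Omega_i=e_i\otimes f_{-i}+4e_i^2\otimes f_{-i}^2 .
\]
By (\ref{Dt}), $\Delta^\op t_1=\Theta+\Omega_0$.

\subsection{The telescoping identity}

\begin{proposition}\label{tele}
For all $i\ge0$, one has $(\Theta+\Omega_i)\,r_i=r_i\,(\Theta+\Omega_{i+1})$.
\end{proposition}
\proof We first solve the relations (\ref{rel}) explicitly. Let $\cM$ be the
skew polynomial algebra in an odd invertible element $x$ and even elements
$\nu,\tau$, with
\[
\nu x=x(\nu+1),\qquad\tau x=-x\tau,\qquad\tau\nu=(\nu+1)\tau.
\]
Put $y=x(\nu+\tau)$ and $\vartheta=\binom\nu2-\half\tau-\tau^2$. Then
\begin{gather*}
w=\{x,y\}=x^2(2\nu+1),\qquad[x,y]=x^2(2\tau-1),\qquad
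y^2=x^2(\nu^2+\nu-\tau^2),\\
[\vartheta,x]=y,\qquad[\vartheta,w]=x^2\big((2\nu+1)^2-\tau-4\tau^2\big),
\end{gather*}
and (\ref{rel}) holds with $\vartheta$ in place of $t_1$. The rule
$yx=w-xy$ and the first two relations (\ref{rel}) reduce any word in $x,y$
to the monomials $x^lw^my^n$: give $x,w,y$ the degrees $1,3,3$, so that each
exchange creates only terms of lower degree. In $\cM$ these monomials are
independent, as their top terms in $\tau$, then in $\nu$, show. Hence
$x\mapsto e_i$, $y\mapsto e_{i+1}$ defines a morphism on the subalgebra of
$\cM$ generated by $x$ and $y$.

Let $a,b,\mu,\sigma,\vartheta'$ denote $x,y,\nu,\tau,\vartheta$ in the
algebra $\cM^\op$ with reversed product. Using $\omega$, we obtain in the
same way a morphism $a\mapsto f_{-i-1}$, $b\mapsto f_{-i}$. The element
$r_i$ is the image of a series $r$ in $x,w,a,\{a,b\}$. The commutators of
$\vartheta+\vartheta'$ with these four elements are sent to the
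corresponding commutators with $\Theta$. By the Leibniz rule it is enough
to prove the identity, weight by weight, in $\cM\otimes\cM^\op$, with
$\vartheta+\vartheta'$ in place of $\Theta$.

Put $\xi=x\otimes a$. Then $\nu\xi=\xi(\nu+1)$ and $\xi\mu=(\mu+1)\xi$,
while $\tau$ and $\sigma$ anticommute with $\xi$. As
$\xi^2=-x^2\otimes a^2$, we have
\begin{gather*}
\Omega_i=(\mu+\sigma)\xi-4(\mu^2+\mu-\sigma^2)\xi^2,\qquad
\Omega_{i+1}=\xi(\nu+\tau)-4\xi^2(\nu^2+\nu-\tau^2),\\
r=\exp\big(-(2\mu+\tfrac34)\xi^2\big)\;\varphi(\xi)\;
\exp\big(-\xi^2(2\nu+\tfrac34)\big).
\end{gather*}
For commuting variables $\alpha,s,\beta$ define the ordering
$\no{\alpha^ls^m\beta^n}=\mu^l\xi^m\nu^n$, and let $\Gamma=\sqrt{1+4s^2}$.
Since
$(\xi^2(2\nu+\frac34))^m=\xi^{2m}\prod_{j=0}^{m-1}(2\nu+\frac34+4j)$, the
binomial series shows that the last exponential is
$\no{\Gamma^{-\beta-3/8}}$. Likewise the first is
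$\no{\Gamma^{-\alpha-3/8}}$. Therefore
\[
r=\no G,\qquad G=\Gamma^{-\alpha-\beta-1}(\Gamma+2s)^{1/2}.
\]
Multiplying by $\xi$ on the left or on the right raises $\alpha$ or $\beta$
by $1$, so
\[
\xi^mr=r\,\xi^m=\no{s^m\Gamma^{-m}G}.
\]

Moving $\tau$ through $r$ from the left changes $(s,\beta)$ into
$(-s,\beta+1)$. Because $(\Gamma-2s)(\Gamma+2s)=1$, this multiplies $G$ by
$1-2s\Gamma^{-1}$. The same applies to $\sigma$, moved from the right. Hence
\begin{align*}
\tau r&=r(1-2\xi)\tau,& r\sigma&=\sigma(1-2\xi)r,\\
\tau^2r&=r(1-4\xi^2)\tau^2,& r\sigma^2&=\sigma^2(1-4\xi^2)r.
\end{align*}
These four equalities account for all the terms of the identity which
contain $\tau$ or $\sigma$. What remains is
\[
\Big[\tbinom\mu2+\tbinom\nu2,\,r\Big]
=r\big(\xi\nu-4\xi^2(\nu^2+\nu)\big)-\big(\mu\xi-4(\mu^2+\mu)\xi^2\big)r.
\]
The commutator with $\binom\mu2+\binom\nu2$ sends $\no{\alpha^ls^m\beta^n}$
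to $\no{m(\beta-\alpha)\alpha^ls^m\beta^n}$. So the two sides are
\[
\no{(\beta-\alpha)\,s\,\partial_sG}\qquad\mbox{and}\qquad
\no{(\beta-\alpha)\,s\,\big(\Gamma^{-1}-4(\alpha+\beta+1)s\Gamma^{-2}\big)G}.
\]
They agree, since $\partial_s\ln\Gamma=4s\Gamma^{-2}$ and
$\partial_s\ln(\Gamma+2s)=2\Gamma^{-1}$.
\finproof

\subsection{The three factors as maps of $Y$}

\begin{proposition}\label{mapE}
The map $\cR_E$ vanishes on $J$ and is the identity on $\cE$. The map
$\cR_F$ vanishes on $\cH_\circ Y+\cE_\circ Y$ and is the identity on $\cF$.
\end{proposition}
\proof As a map, $\cR_F=\omega\circ\cR_E\circ\omega$, so we need only treat
$X=\cR_E$. It vanishes on $J$ by proposition~\ref{vanish}. By
proposition~\ref{tele},
\[
(\Theta+\Omega_0)\,r_0\cdots r_{N-1}=r_0\cdots r_{N-1}\,(\Theta+\Omega_N).
\]
As $\Omega_N\to0$, we get $\Delta^\op(t_1)X=X\Theta$.

Now apply the map $X$ to the first tensor factor of (\ref{cross}), with
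$a=t_1$. Since $t_1,f_0,f_0^2\in J$, only the term $1\otimes t_1$ of
(\ref{Dt}) survives on the right. Hence
\[
(X\otimes\id)\big(\Delta^\op(t_1)\cR\big)=X\,(1\otimes t_1)
=\Delta^\op(t_1)X-X\,(t_1\otimes1).
\]
The first and last members are already ordered according to
$DY=Y\otimes Y^*$. Evaluating their $Y^*$ factor on $y\in Y$ gives
\[
(X\otimes\id)\big(\Delta^\op(t_1)(y\otimes1)\big)
=\Delta^\op(t_1)\big(X(y)\otimes1\big)-X(y)t_1\otimes1 .
\]
The terms of weight $0$ and $-1$ in the second factor read, as $f_0\ne0$,
\[
X(t_1y)=[t_1,X(y)],\qquad X(e_0y)=e_0X(y).
\]
Since $e_{m+1}=[t_1,e_m]$, induction gives $X(e_my)=e_mX(y)$ for all
$m\ge0$. With $X(1)=1$ this proves the claim.
\finproof

In weight $1$ the proposition says that $\sum_ie_i\pair{f_{-i-1}}{e_n}=e_n$.
The series $\pi_u(e(v))$ depends only on $v-u$, so $\pi_u(e_i)$ has degree
exactly $i$ in $u$, and the $e_i$ are independent. Thus
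\begin{equation}\label{fe}
\pair{f_{-i-1}}{e_n}=\delta_{in},\qquad\mbox{that is}\qquad
\pair{f^-(u)}{e_n}=-u^n.
\end{equation}

\begin{proposition}\label{mapH}
The map $\cR_H$ vanishes on $I=\cE_\circ Y+Y\cF_\circ$ and is the identity
on $\cH$.
\end{proposition}
\proof By proposition~\ref{cartan}, $h^-=1+\{e_0,f^-\}$. Hence
$\omega h^-=h^-$ and, by (\ref{coad}),
\[
\pair{h^-(u)}a=\varepsilon(a)+\pair{f^-(u)}{[e_0,a\}}.
\]
Since $[e_0,Y\cF_\circ\}\subset J$, the functional $h^-(u)$ vanishes on
$Y\cF_\circ$, and by $\omega$ on all of $I$. By proposition~\ref{tri}, the
functionals vanishing on $I$ form a closed subalgebra, and their
restrictions to $\cH$ multiply according to $\Delta_0$. So $\cR_H$ vanishes
on $I$, and on $\cH$ we may compute with $\Delta_0$.

For $a=t_{m_1}\cdots t_{m_p}$ with $p\ge1$, we have
$[e_0,a]\equiv-e_{m_1+\cdots+m_p}$ modulo $J$. By (\ref{fe}), $h^-(u)$
restricts to the character $t_m\mapsto u^m$ of $\cH$. The $t_m$ being
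primitive, its logarithm $K_-(u)$ sends $t_m$ to $u^m$ and vanishes on $1$
and on $\cH_\circ^2$. Thus $\sum_it_i\otimes(K_-)_{-i-1}$ fixes each $t_m$
and vanishes on $1$ and on $\cH_\circ^2$. Its convolution exponential is an
algebra endomorphism of the commutative algebra $\cH$ which fixes each
$t_m$.
\finproof

\noindent\textbf{Proof of theorem~\ref{main}:} By proposition~\ref{tri}, it
suffices to show that $\cR_E\cR_H\cR_F$ fixes $ehf$ for $e\in\cE$,
$h\in\cH$, $f\in\cF$. So we apply $\cR_E\otimes\cR_H\otimes\cR_F$ to
$\Delta^{(2)}e\;\Delta^{(2)}h\;\Delta^{(2)}f$ and multiply the three
factors. We have
\begin{align*}
\Delta^{(2)}e&\in e\otimes1\otimes1+Y\otimes\cE_\circ\otimes1
+Y\otimes Y\otimes\cE_\circ,\\
\Delta^{(2)}h&\in\Delta_0^{(2)}h+Y\cF_\circ\otimes Y\otimes Y
+Y\otimes Y\otimes\cE_\circ Y,\\
\Delta^{(2)}f&\in1\otimes1\otimes f+1\otimes\cF_\circ\otimes Y
+\cF_\circ\otimes Y\otimes Y.
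\end{align*}
Both $\cR_E$ and $\cR_H$ vanish on $Y\cF_\circ$, and both $\cR_H$ and
$\cR_F$ vanish on $\cE_\circ Y$. Hence only the first terms of the first and
third lines contribute, and then only the first term of the second line.
Writing $\Delta_0^{(2)}h=\sum h'\otimes h''\otimes h'''$, we are left with
\[
\sum\cR_E(eh')\,\cR_H(h'')\,\cR_F(h'''f)
=\sum e\,\varepsilon(h')\,h''\,\varepsilon(h''')\,f=ehf.
\]
\finproof

\subsection{Comparison with the earlier formula}

We refer to section 5.1 of the arXiv version of \cite{ACFR}.

\begin{rmk}
Moving the shift operators in (\ref{RH}) to the second tensor factor
replaces $T$ by $T^{-1}$. The formal expansion
$(T^{-3/2}-T^{3/2})^{-1}=\sum_{n\ge0}T^{3n+3/2}$ then gives
\[
\cR_H=\prod_{n\ge0}\exp\sum_{i\ge0}\Big(\frac d{du}K_+(u)\Big)_i\otimes
\Big(C(T^{1/2})K_-(v+3n+\tfrac32)\Big)_{-i-1}.
\]
This is the expression of \cite{ACFR}, where the labels $\pm$ are
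interchanged by a misprint. The product over $n$ diverges. It is introduced
there as precisely this formal inverse, and (\ref{RH}) is its sum.
\end{rmk}

\begin{rmk}
The middle factors of $\cR_E$ and $\cR_F$ are printed in \cite{ACFR} as
$1-e_i\otimes f_{-i-1}$ and $1+f_i\otimes e_{-i-1}$. The signs are a minor
matter, since they are reversed by the parity automorphism of one tensor
factor. They come from a sign difference between the generating-function
form of the pairing in \cite{ACFR}, which agrees with (\ref{fe}), and its
form in modes. The truncation of $\varphi$ is a genuine error, as we now
show.
\end{rmk}

\begin{proposition}\label{counter}
If $\varphi(s)$ is replaced by $1+s$ in theorem~\ref{main}, the resulting
map sends $e_0E_1$ to $e_0E_1-e_0^3$, and so differs from $\cR$. With $1-s$
it sends $e_0$ to $-e_0$.
\end{proposition}
\proof On $\cE$ only the first of the three factors contributes, as in the
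proof of the theorem. The last assertion follows from (\ref{fe}). With
$1+s$, the first factor changes in weight $3$ by
\[
\sum_i(e_i\otimes f_{-i-1})^3=-\sum_ie_i^3\otimes f_{-i-1}^3.
\]
From (\ref{Dt}) we get
$\Delta e_1=e_1\otimes1+1\otimes e_1+h_0\otimes e_0+2f_0\otimes e_0^2$.
As $e_0$ and $e_0^2$ are primitive,
\[
\Delta E_1=E_1\otimes1+1\otimes E_1-e_0\otimes e_0+4h_0\otimes e_0^2.
\]
The component of $\Delta(e_0E_1)$ of weights $(2,1)$ is therefore
$(E_1-e_0^2)\otimes e_0$, and (\ref{fe}) gives
\[
\pair{f_{-i-1}^3}{e_0E_1}
=\pair{f_{-i-1}^2}{E_1-e_0^2}\,\pair{f_{-i-1}}{e_0}=\delta_{i0}.
\]
Finally $e_0^3\ne0$, because $\Delta(e_0^3)$ acts on $V\otimes V$ as
$e_0^2\otimes e_0+e_0\otimes e_0^2\ne0$.
\finproof

\begin{rmk}
The same computation locates the error. One has $\pair{F_{-1}}{e_0^2}=1$ and
$\pair{F_{-1}}{E_1}=0$, as stated in \cite{ACFR}. But then
\[
\pair{F_{-1}f_{-1}}{e_0E_1}=\pair{F_{-1}}{E_1-e_0^2}=-1,
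\]
whereas this pairing is asserted to vanish in section 4.3 of that paper. The
two PBW bases used there are thus not orthogonal, and the higher terms of
$\varphi$ compensate for this.
\end{rmk}

\end{document}
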